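\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Proper mappings in $\C^2$ without finite type]{Local extension of proper holomorphic mappings in $\C^2$ without finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{proper mapping, extension, infinite type, worm domain}
\subjclass{Primary 32H40}
\begin{abstract}
Let $f:D\to D'$ be a proper holomorphic mapping of bounded domains in $\C^2$, and let $M\subset\pa D$, $M'\subset\pa D'$ be smooth real analytic pieces, not Levi flat, with $cl_f(M)\subset M'$. Assuming neither finite type nor continuity, we characterize the points of $M$ across which $f$ extends holomorphically. The only obstruction is topological: $f$ extends across all of $M$ if the complex curves in $M'$ are simply connected. A biholomorphism onto the worm domain shows that the obstruction occurs.
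\end{abstract}
\maketitle

\section{Introduction}

Let $f:D\to D'$ be a proper holomorphic mapping of bounded domains in $\C^2$, and suppose that the cluster set of a real analytic piece $M\subset\pa D$ lies in a real analytic piece $M'\subset\pa D'$. Shafikov and Verma \cite{SV1} proved that $f$ extends holomorphically across $M$ when both pieces are of finite type. Here we determine what happens when finite type is dropped.

If $M$ is connected and not Levi flat, its points of infinite type form a smooth complex curve $T$, closed in $M$ and possibly empty. Let $T'\subset M'$ be the corresponding curve.

\begin{theorem}\label{main}
Let $f:D\to D'$ be a proper holomorphic mapping of bounded domains in $\C^2$. Let $M\subset\pa D$ and $M'\subset\pa D'$ be connected open pieces such that
\begin{itemize}
\item[(i)] $M$ and $M'$ are smooth, real analytic and not Levi flat,
\item[(ii)] $cl_f(M)\subset M'$.
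\end{itemize}
Then $f$ extends holomorphically across $p\in M$ if and only if $cl_f(p)\cap T'$ lies in an open subset of $T'$ whose components are simply connected. The points across which $f$ does not extend form a union of components of $T$.

In particular, $f$ extends across all of $M$ if $M$ is of finite type, or if every component of $T'$ is simply connected.
\end{theorem}

The theorem of \cite{SV1} is the case $T=T'=\emptyset$. Note that the criterion holds whenever $cl_f(p)$ lies in a small neighborhood of a point of $M'$, of a size which does not depend on $f$. As in \cite{SV1}, nothing is assumed about the cluster set of $M'$ under $f^{-1}$.

Earlier work falls into two groups. Without boundary continuity, the known results concern finite type. The global theorem in $\C^2$ is due to Diederich and Pinchuk \cite{DP1}, and local versions for non-proper mappings were given in \cite{SV2}. Edigarian \cite{Ed} recently proved the global theorem in $\C^n$ by reducing it to the continuous case \cite{DP2}; his boundaries are compact, and hence of finite type. In infinite type, boundary regularity has been assumed. Baouendi and Rothschild \cite{BR} treated mappings which are smooth up to $M$. Ebenfelt and Huang \cite{EH} obtained extension for Levi non-flat hypersurfaces in $\C^2$ when $f$ is continuous up to $M$, without properness.

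In view of \cite{SV1} and \cite{EH}, one might expect (i) and (ii) alone to imply extension. They do not, even for biholomorphisms of pseudoconvex domains.

\begin{theorem}\label{worm}
There is a biholomorphism $f$ of a bounded pseudoconvex domain $D\subset\C^2$ onto a Diederich--Forn\ae ss worm domain $D'$ which satisfies {\rm (i)} and {\rm (ii)} for suitable $M,M'$ and has no continuous extension to $M$.
\end{theorem}

Section 7 also shows that Theorem \ref{main} fails for Levi flat pieces, for non-proper mappings, and in $\C^3$.

We use the following two results from the finite type theory.

\medskip
\noindent{\bf Theorem A} \cite{SV1}. {\it If {\rm (i)} and {\rm (ii)} hold and $M,M'$ are of finite type, then $f$ extends holomorphically across $M$.}

\medskip
\noindent{\bf Theorem B} \cite[Theorem 1.1(i)]{SV2}. {\it Let $F:\Omega_1\to\Omega_2$ be a holomorphic mapping of possibly unbounded domains in $\C^2$. Let $\pa\Omega_1$ be real analytic and strongly pseudoconvex near $a$. Suppose that the cluster set of a neighborhood of $a$ in $\pa\Omega_1$ misses $\Omega_2$, and that $cl_F(a)$ contains a point near which $\pa\Omega_2$ is smooth, real analytic and of finite type. Then $F$ extends holomorphically across $a$.}
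\medskip

Several ideas are borrowed. Section 4 follows the plan of \cite{Ed}: compare boundary distances, then estimate discs close to the boundary. We carry this out with propagation of extendability as in \cite{HT} and with multipliers as in \cite{Ko}. The later sections use Pinchuk's scaling method, the push-forward of peak functions, and the Lewy--Pinchuk--Webster reflection; see \cite{PSS} for these. Combining Catlin's metric \cite{Ca} with Brody's lemma goes back to Berteloot \cite{Be}, and the last scaling in Section 6 is that of Pinchuk and Khasanov \cite{PK}.

\section{Notation and Preliminaries}

We write $\Delta$ for the unit disc, $\HH$ for the upper half-plane, $\delta$ for the distance to $\pa D$, and $\mu$ for the degree of $f$. Objects in the target carry a prime. Domains lie locally on one side of $M$ and $M'$. The positive constants $c,C,\kappa$ may change from line to line, and we pass to subsequences without comment. For $p\in M$ the set $cl_f(p)$ is compact and connected, and each of its neighborhoods contains $f(Z)$ for all $Z\in D$ near $p$.

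\begin{lemma}\label{normal}
Let $K$ be a compact subset of a simply connected domain in $T$. There are holomorphic coordinates near the closure of $U=\{|z|<1,\ |w|<\ep\}\supset K$ in which $T=\{w=0\}$ and $M$ is given by
\[
w=u\exp\big(iu^{m-1}\Theta(z,u)\big),\qquad u\in\R .
\]
Here $m\ge1$, the function $\Theta$ is real valued and real analytic, and $\theta=\Theta(\cdot,0)$ is not harmonic.
\end{lemma}

\begin{proof}
Choose a disc in $T$ containing $K$ and trivialize its normal bundle. Parametrizing the slices of $M$ by the signed modulus of $w$ gives $w=ue^{iA(z,u)}$. If the first nonzero term $A_k(z)u^k$ of $A$ is harmonic, write $A_k=\im h$ with $h$ holomorphic, and remove it by the substitution $w\mapsto w\exp(-hw^k)$. The process stops, since the Levi form vanishes to finite order along $T$.
\end{proof}

We may assume that $D$ lies to the left of the slices. Put
\[
\gamma=\theta_{z\bar z},\qquad \eta=\frac{\delta}{|w|^m},\qquad
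\omega=\begin{cases}\log w,&m=1,\\ -w^{1-m}/(m-1),&m\ge2.\end{cases}
\]
On $M\setminus T$ we have $\im\omega=\theta(z)+O(u)$, modulo $\pi$ if $m=1$. The complex tangent of $M$ is therefore spanned by
\begin{equation}\label{L}
L=\pa_z+q(z,\bar z,w)\,\pa_\omega,\qquad q=2i\theta_z+O(w),
\end{equation}
where $\pa_\omega=w^m\pa_w$, and $q$ is real analytic and holomorphic in $w$.

Let $Z_j=(z_j,w_j)\in D$ converge to a point of $T\cap U$. We call this sequence \emph{thick} if $\eta(Z_j)\ge c>0$. The \emph{scaling at $Z_j$} is a sequence of coordinates in which $D\cap U$ converges to a domain $N\subset\Delta\times\C$. There are three types.
\begin{itemize}
\item[(a)] If $m=1$, translate $\omega$ by $-\re\omega(Z_j)$. Then $N=\{\theta<\im\omega<\theta+\pi\}$.
\item[(b)] If $m\ge2$ and $\eta(Z_j)$ is bounded, do the same. Then $N$ is one side of $\Sigma=\{\im\omega=\theta\}$.
\item[(c)] If $\eta(Z_j)\to\infty$, which forces $m\ge2$, replace $w$ by $(w-\re w_j)/\im w_j$. Then $N=\Delta\times\HH$.
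\end{itemize}
By $\pa N$ we mean the boundary in $\Delta\times\C$. In (a) and (b) the defining functions converge together with their complexifications, $\eta$ is comparable to the distance to the boundary in the new coordinates, and $\pa N$ contains no complex curve.

Let $B\subset D'$ be a domain or a complex disc, $X$ a component of $f^{-1}(B)$, and $h$ a holomorphic function on $X$ with $|h|\le C$. The \emph{symmetric functions} of $h$ are the coefficients of $\prod(t-h(Z))$, where $Z$ runs over a fiber of $f|_X$. They are bounded and holomorphic on $B$. By H\"older continuity of roots, if they vary by at most $s$ on $B_1\subset B$, then $h$ varies by at most $Cs^{1/\mu}$ on each connected subset of $X\cap f^{-1}(B_1)$. The symmetric functions of the coordinates of $\C^2$, with $B=D'$, will be called those of $f^{-1}$.

\begin{lemma}\label{lift}
Let $Z_0=(z_0,w_0)\in D$ be close to a compact subset of $T\cap U$, with $\eta(Z_0)\ge c$. Let $B\subset D'$ be a biholomorphic image of the bidisc with center $f(Z_0)$, and let $sB$ be the image of $s\Delta^2$. For small $s$, every path which starts at $Z_0$ and is mapped into $sB$ satisfies
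\[
|z-z_0|+|w-w_0|/\delta(Z_0)\le Cs^{1/\mu}.
\]
\end{lemma}

\begin{proof}
By the Schwarz lemma the symmetric functions of $f^{-1}$ vary by $O(s)$ on $sB$. This gives the estimate for $z$. It also shows that, for a fixed small $s_1$, the component of $f^{-1}(s_1B)$ through $Z_0$ lies in $U$. Since $\eta(Z_0)\ge c$, the function $w$ omits on $D\cap U$ a disc of radius $\delta(Z_0)$ whose center $w^*$ satisfies $|w^*-w_0|\le C\delta(Z_0)$. Now use $h=\delta(Z_0)/(w-w^*)$.
\end{proof}

\begin{lemma}\label{cross}
Let $\Gamma\subset\C^2$ be an open circular cone with vertex $0$, and $\mathbb B$ the unit ball. There is $c>0$ such that every holomorphic function bounded by $1$ on $(\Delta\times\mathbb B)\cup(2\Delta\times(\Gamma\cap\mathbb B))$ extends, with the same bound, to $\frac32\Delta\times c\,\mathbb B$.
\end{lemma}

\begin{proof}
Write the function as $\sum a_n(\xi)\zeta^n$. Then $|a_n|\le1$ on $\mathbb B$ and $|a_n|\le2^{-n}$ on $\Gamma\cap\mathbb B$. The harmonic measure of the cone tends to $1$ at the vertex, so $|a_n|\le(4/7)^n$ on some $c\,\mathbb B$. This gives the extension with the bound $7$. Applying the result to powers of the function gives the bound $1$.
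\end{proof}

For a smooth real function $r$ with $r_w\ne0$, put $\mathcal L=\pa_z-(r_z/r_w)\pa_w$ and $\lambda=\pa\bar\pa r(\mathcal L,\ov{\mathcal L})$. Let $\Lambda_k$ be the sum of the moduli of the derivatives of $\lambda$ of order $k-2$ along $\mathcal L,\ov{\mathcal L}$. A point of $\{r=0\}$ is of finite type exactly when some $\Lambda_k$ is nonzero there.

\begin{lemma}\label{disc}
Suppose that $\Lambda_2+\dots+\Lambda_\ell>0$ on a compact set $K$. Let $\pi:X\to\Delta$ be a branched covering of degree at most $\mu$, and let $g:X\to K$ be holomorphic with $|r\circ g|\le\ep$. Then $g$ maps each connected subset of $\pi^{-1}(\frac12\Delta)$ to a set of diameter at most $C\ep^\kappa$. The constants are stable under small $C^\infty$ perturbations of $r$.
\end{lemma}

\begin{proof}
Pull everything back to $X$, and let $\rho$ denote a cutoff function on $\Delta$. By Stokes' theorem,
\begin{equation}\label{stokes}
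\Big|\int\rho\, i\pa\bar\pa v\Big|\le C\sup_X|v|
\end{equation}
for smooth $v$. In particular $\int\rho|dg|^2\le C$. Call a smooth function $a$ near $K$ a multiplier if $\int\rho|a|^2|dg|^2\le C\ep^\kappa$ for every $\rho$. Call a $(1,0)$-form $\alpha$ a multiplier if $\int\rho|g^*\alpha|^2\le C\ep^\kappa$ for every $\rho$.

If $a$ is a real multiplier, then so is $\pa a$. Indeed, one integration by parts expresses $\int\rho\,\pa a\wedge\bar\pa a$ through $\int a\,\pa\rho\wedge\bar\pa a$ and $\int\rho\, a\,\pa\bar\pa a$, and the Cauchy--Schwarz inequality applies to both. Hence $r$ and $\pa r$ are multipliers. Modulo terms containing $r$, $\pa r$ or $\bar\pa r$ we have $\pa\bar\pa(r\lambda)=\lambda^2dz\wedge d\bar z$. Since $dz,\pa r$ is a coframe, \eqref{stokes} shows that $\lambda$ is a multiplier. As $\pa a=(\mathcal La)\,dz$ modulo $\pa r$, multipliers are closed under $\mathcal L$ and $\ov{\mathcal L}$. Thus $1$ is a multiplier. It follows that the symmetric functions of the components of $g$ vary by at most $C\ep^\kappa$ on $\frac12\Delta$.
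\end{proof}

\section{Strategy for the proof of Theorem \ref{main}}

The points of finite type are treated first, in Section 4.

\begin{proposition}\label{p1}
If $p\in M\setminus T$, then $cl_f(p)\cap T'=\emptyset$ and $f$ extends holomorphically across $p$.
\end{proposition}

Apply Lemma \ref{cross} to $f(\alpha(\zeta)+\xi)$, where $\alpha$ is a disc in $T$ and $\Gamma$ points into $D$. It shows that the set of points of $T$ across which $f$ extends is open and closed in $T$. So it suffices to study a dense subset of $T$.

\medskip
\noindent{\bf General Situation.} {\it The point $p\in T$ is the origin of coordinates as in Lemma \ref{normal}. The neighborhood $U$ is small, and $|\theta|<1/10$, $\gamma\ne0$ on $\ov\Delta$.}
\medskip

Each component of $\pa N$ in (a) and (b) is then strongly pseudoconvex or strongly pseudoconcave. In (a) there is one of each kind. Sections 5 and 6 prove the following.

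\begin{proposition}\label{p2}
In the General Situation, $cl_f(p)\subset T'$.
\end{proposition}

\begin{proposition}\label{p3}
In the General Situation, if $cl_f(p)$ lies in a simply connected domain in $T'$, then $f$ extends holomorphically across $p$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{p1} and the remark after it, the set where $f$ does not extend is a union of components of $T$. If $f$ extends across $p$, then $cl_f(p)$ is a point and the condition of the theorem holds. Conversely, let $p\in T$ and $cl_f(p)\cap T'\subset\mathcal O$, where $\mathcal O\subset T'$ is open and has simply connected components. Choose $p_1\in T$ near $p$ with $\gamma(p_1)\neq0$. Then $cl_f(p_1)$ misses the closed subset $T'\setminus\mathcal O$ of $M'$. By Proposition \ref{p2} and connectedness it lies in one component of $\mathcal O$. By Proposition \ref{p3}, $f$ extends across $p_1$, and therefore across $p$.
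\end{proof}

\section{$f$ extends across points of finite type}

\begin{lemma}\label{hopf}
Near every $p\in M$ we have $\delta(Z)\le C\delta'(f(Z))^\kappa$.
\end{lemma}

\begin{proof}
In the complex normal line through $Z$ choose discs $B_0,\dots,B_n$ such that $B_0$ lies at a fixed depth, $Z\in B_n$, $B_{k+1}\subset\frac32B_k$ and $n\le C\log(1/\delta(Z))$. Take each radius to be a small fixed multiple of the depth. By the Schwarz lemma, $f(2B_k)$ has small diameter. It also lies near a compact subset of $M'$. So there are cones $\Gamma_k$ of fixed aperture, and a fixed $d>0$, such that $f(2B_k)+(\Gamma_k\cap d\,\mathbb B)\subset D'$ and $f(B_0)+d\,\mathbb B\subset D'$.

Let $H$ be a symmetric function of $f^{-1}$. By Lemma \ref{cross} and induction, $H(f(\zeta)+\xi)$ extends to $B_k\times c^kd\,\mathbb B$ with the same bound. Thus the germ of $H$ at $f(Z)$ extends boundedly to a ball of radius $R\ge c\,\delta(Z)^C$. If $\delta'(f(Z))\ge R/2$ we are done. Otherwise lift, starting at $Z$, the segment from $f(Z)$ to the nearest point of $\pa D'$. The lift tends to $\pa D$, and its diameter is at most $C(\delta'(f(Z))/R)^{1/\mu}$. This quantity is therefore at least $\delta(Z)$.
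\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $b\in cl_f(p)\cap T'$, let $\nu$ be the inner normal at $b$, and let $\alpha:\Delta\to T'$ be a small embedded disc centered at $b$. For small $t>0$ choose $Z$ with $|Z-p|<t$ and $|f(Z)-b|<t^2$. Join $f(Z)$ to $b+t\nu$ by a segment, and continue inside the disc $\alpha+t\nu\subset D'$ to $\alpha(\zeta)+t\nu$, where $|\zeta|<1/2$. Lift this path, starting at $Z$.

Cover the segment by the concentric halves of discs whose radii are a small multiple of $\delta'$, using boundedly many for each dyadic value of $\delta'\le2t$. On these discs, and on $\alpha+t\nu$, the symmetric functions of $f^{-1}$ vary little. So the components of their preimages are small. As long as the lift stays near $p$, Lemmas \ref{hopf} and \ref{disc} show that it moves by at most $C\delta'^\kappa$ over each disc. Summing, we see that it does stay near $p$, and ends within $Ct^\kappa$ of $Z$. Letting $t\to0$ gives $\alpha(\zeta)\in cl_f(p)$.

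Thus the compact set $cl_f(p)\cap T'$ contains a complex disc through each of its points. The function $|Z'|^2$ cannot attain a maximum on such a set, so the set is empty. After shrinking $M$ and $M'$, Theorem A applies.
\end{proof}

\section{The cluster set lies in $T'$}

Assume the General Situation. The main step is to show that $f$ sends thick sequences to thick sequences.

For each $b\in M'$ fix coordinates centered at $b$ in which $D'$ is given by $r=\Phi(z',\re w')-\im w'<0$, with $d\Phi(0)=0$. For $a\in M'$ near $b$, let $w'=h_a(z')$ be the Segre variety of $a$, and put
\[
P_a(\zeta)=r\big(a_1+\zeta,\ h_a(a_1+\zeta)\big)=\sum_{k,l\ge1}c_{kl}(a)\zeta^k\bar\zeta^l .
\]
By the Noether property and division with bounds \cite[II.D]{GR}, there is $\ell$ such that $|c_{kl}(a)|\le C^{k+l}\|P_a\|$ near $b$, where $\|P_a\|=\max_{k+l\le\ell}|c_{kl}(a)|$.

Let $Z'_j\to b$ in $D'$. Put $\ep_j=|r(Z'_j)|$ and $a_j=Z'_j-(0,i\ep_j)\in M'$. Call the sequence \emph{thin} if $\|P_{a_j}\|/\ep_j\to\infty$. This holds if $b\notin T'$. It also holds if $b\in T'$ and $\eta'(Z'_j)\to0$. Indeed, otherwise the Segre varieties of $a_j$ would converge, under the scaling at $Z_j'$, to a complex curve in $\pa N'$.

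For a thin sequence define $\tau_j\to0$ by $\max_{k+l\le\ell}|c_{kl}(a_j)|\tau_j^{k+l}=\ep_j$, and set
\[
S_j(z',w')=\Big(\frac{z'-z'_j}{\tau_j},\ \frac{w'-h_{a_j}(z')}{\ep_j}\Big).
\]
Then $S_j(Z'_j)=(0,i)$, and $\ep_j^{-1}r\circ S_j^{-1}\to r_\infty=P(z')-\im w'$ in $C^\infty_{\rm loc}$, where $P$ is a real non-harmonic polynomial. Put $\Omega=\{r_\infty<0\}$.

\begin{lemma}\label{minorant}
If $Z_j$ is thick and $f(Z_j)$ is thin, then $P$ has a subharmonic minorant on $\C$.
\end{lemma}

\begin{proof}
The infimum of the circular means of $P\circ\alpha$, over polynomials $\alpha$ with $\alpha(0)=z'$, is either subharmonic in $z'$ or identically $-\infty$ \cite{Po}. Assume the latter. Given $R$, there are polynomials $\alpha,\beta$ with $\alpha(0)=0$, $\beta(0)=-iR_1$, $R_1>R$, and $\im\beta=P\circ\alpha+1$ on $\pa\Delta$. The disc $(\alpha,\beta+t)$ has its boundary in $\Omega$ for $\im t\ge0$, and lies in $\Omega$ for large $\im t$. Taking mean values over these boundaries, we obtain a compact set $K_R\subset\Omega$ with the following property. If $H$ is holomorphic and bounded by $1$ near the union of $K_R$ and $I=\{0\}\times(0,i]$, then $H|_I$ extends to $|w'|<R$ with the same bound. In particular, $H$ varies by $O(1/R)$ on $I$.

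The same holds on every vertical line. By Liouville's theorem, bounded holomorphic functions on $\Omega$ are therefore constant. So, in the coordinates $S_j$, the variation of the symmetric functions of $f^{-1}$ tends to $0$ on compact subsets of $\Omega$ and on $I$.

Let $W_j\ni f(Z_j)$ be the component of the set where these functions differ from their values at $f(Z_j)$ by less than a small constant. For large $j$ it contains $K_R\cup I$, and the component of $f^{-1}(W_j)$ through $Z_j$ lies in $U$. Apply the property of $K_R$ to the symmetric functions of the function $h$ from the proof of Lemma \ref{lift}. On a lift of $I$ starting at $Z_j$ we get $z-z_j=o(1)$ and $w-w_j=o(\delta(Z_j))$. By thickness the lift is relatively compact in $D$. This is absurd, since $I$ reaches $\pa D'$.
\end{proof}

\begin{lemma}\label{fatou}
Suppose that $P$ has a subharmonic minorant. Then every holomorphic mapping $\C\to\Omega$ is constant, and every holomorphic mapping $\Delta\to\Omega$ has finite nontangential limits almost everywhere.
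\end{lemma}

\begin{proof}
Let $P_*$ be the largest subharmonic minorant. It is harmonic where $P_*<P$. Hence it is finite everywhere, and its Riesz measure charges no polar set. If $P_*$ is harmonic, then $P_*=\im h$ for a polynomial $h$, and $P-P_*\ge0$ is unbounded. A mapping $(g_1,g_2)$ into $\Omega$ satisfies $P_*(g_1)<\im g_2$.

For an entire mapping, the negative subharmonic function $P_*(g_1)-\im g_2$ is constant. If $g_1$ were nonconstant, then $P_*$ would be harmonic and $P-P_*$ bounded. So $g_1$ is constant, and then so is $g_2$.

On the disc we use the theorems of Frostman and Plessner \cite{Ts}, and may assume that $g_1$ is nonconstant. Suppose that $P_*$ is not harmonic. Since $P_*(g_1)$ has a harmonic majorant, the $a$-points of $g_1$ satisfy the Blaschke condition for a non-polar set of values $a$. Thus $g_1$ has bounded characteristic, and has limits almost everywhere. In the corresponding cones $\im g_2$ is bounded below, so Plessner's theorem gives limits of $g_2$. If $P_*=\im h$, then $g_2-h(g_1)$ has positive imaginary part, and so has limits almost everywhere. In the corresponding cones $g_1$ omits an open set $\{P-P_*>C\}$, and Plessner's theorem applies again.
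\end{proof}

From now on $f_j$ denotes $f$ written in the coordinates of the scaling at $Z_j$.

\begin{lemma}\label{limit}
If $Z_j$ is thick and $f(Z_j)\to b$ is thin, then $S_j\circ f_j$ converges to a mapping $F:N\to\Omega$. Moreover, $f_j(Z)$ is a thin sequence tending to $b$ for each $Z\in N$.
\end{lemma}

\begin{proof}
On $D'$ near $b$ consider the metric
\begin{equation}\label{metric}
\|v\|=\frac{|\pa r(v)|}{|r|}+|v_1|\Big(1+\sum_{k=2}^\ell\Big(\frac{\Lambda_k}{|r|}\Big)^{1/k}\Big).
\end{equation}
Under $S_j$ it converges locally uniformly to the same expression formed with $r_\infty$, without the summand $1$. For $r_\infty$ the function $\Lambda_{\deg P}$ is a positive constant, so the limit metric is complete on $\Omega$.

We claim that
\begin{equation}\label{bloch}
\|df_j(Z_j)\|\ \text{ is bounded for every thick sequence with } f(Z_j)\to b.
\end{equation}
If not, Brody's lemma gives a thick sequence $Z_j^*$ with $f(Z_j^*)\to b$ and $R_j=\|df_j(Z_j^*)\|\to\infty$, such that the mappings $f_j(Z_j^*+\zeta/R_j)$ have derivative at most $2$ on balls exhausting $\C^2$. If $f(Z_j^*)$ is thin, scaling at these points yields a nonconstant entire mapping, contrary to Lemmas \ref{minorant} and \ref{fatou}. Otherwise $\|P_{a_j}\|\le C\ep_j$ at the points $f(Z_j^*)$. Then $\Lambda_k\le C|r|$ at these points, and $(w'-h_{a_j}(z'))/\ep_j$ omits a fixed disc on $D'$ near $b$. The Schwarz lemma bounds $R_j$. This proves \eqref{bloch}.

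By \eqref{bloch} and completeness, $S_j\circ f_j$ converges near the base point. So the bounded sequence $f_j$ tends to $b$ there, and hence on all of $N$. Now \eqref{bloch} applies on every compact subset of $N$ and gives $F$. Finally, $\Lambda_{\deg P}/|r|\to\infty$ at $f_j(Z)$, which we have just seen to be impossible unless this sequence is thin.
\end{proof}

The estimate of Lemma \ref{lift} passes to the limit. In particular $F$ has discrete fibers, so its Jacobian is not identically zero.

We need two facts about scalings of types (a) and (b). First, a neighborhood of a pseudoconcave point of $\pa N$ is filled by analytic discs whose boundaries lie in a compact subset of $N$. Holomorphic functions extend to this neighborhood, and convergence on $N$ implies convergence there.

Second, near a pseudoconvex point of $\pa N$ the scaled domains have uniformly strongly plurisubharmonic defining functions $\rho_j$. For a nearby boundary point $a$ put $v_a=\max\{-1,\ C(\rho_j-c|Z-a|^2)\}$. This function equals $-1$ outside a ball around $a$, which is small if $C$ is large, and we extend it by $-1$ to $D$. Then
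\begin{equation}\label{V}
V_a(Z')=\max\{v_a(Z):f(Z)=Z'\}
\end{equation}
is negative and plurisubharmonic on $D'$. In the scaled coordinates, $V_a(f(Z))\ge-C|Z-a|$.

\begin{lemma}\label{Y}
In cases {\rm (a)} and {\rm (b)}, $F$ extends holomorphically across a dense open subset of $\pa N$ and maps it into $\pa\Omega$. Let $(z_0,\omega_0)\in\Sigma$ be a point of this set where the Jacobian is nonzero, and let $Y=F^*(\pa/\pa w')$. For $z$ near $z_0$, the field $Y$ is an exponential polynomial in $\omega$. In case {\rm (a)} it is a finite sum
\[
Y=\sum_{k\in\mathbb Z}e^{k\omega}Y_k,\qquad Y_k \text{ independent of }\omega .
\]
\end{lemma}

\begin{proof}
Only pseudoconvex points need attention in the first assertion. Suppose that $cl_F(a)$ meets $\Omega$ for such a point $a$, and let $a^j\to a$ be boundary points of the scaled domains. The supremum of $V_{a^j}\circ S_j^{-1}$ over some compact subset of $\Omega$ tends to $0$. So these negative plurisubharmonic functions tend to $0$ in $L^1_{\rm loc}(\Omega)$. If there were $\mu+1$ such points $a$, we could use disjoint balls and find a point of $D'$ with $\mu+1$ preimages. So there are at most $\mu$ of them. By Lemma \ref{fatou}, $F$ has finite cluster values at a dense set of boundary points. Now Theorem B applies.

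Let $\mathfrak g$ be the real Lie algebra of germs at $(z_0,\omega_0)$ of holomorphic vector fields whose real part is tangent to $\Sigma$. Since $\Sigma$ is Levi nondegenerate, $\mathfrak g$ is finite dimensional and $\mathfrak g\cap i\mathfrak g=0$ (see \cite{BER}). It contains $Y$ and $\pa_\omega$. With $A=[\pa_\omega,\cdot\,]$ we have
\begin{equation}\label{exp}
Y(z,\omega+t)=(e^{tA}Y)(z,\omega),
\end{equation}
which continues $Y$ as an exponential polynomial. In case (a), the real part of $Y$ is tangent to the upper boundary as well, so $e^{i\pi A}Y\in\mathfrak g$. Conjugation in $\mathfrak g\oplus i\mathfrak g$ gives $e^{i\pi A}Y=e^{-i\pi A}Y$. Thus $Y$ has period $2\pi i$.
\end{proof}

\begin{proposition}\label{thick}
If $Z_j$ is thick and $f(Z_j)\to b$, then $f(Z_j)$ is not thin. Consequently $b\in T'$ and $\eta'(f(Z_j))\ge c$.
\end{proposition}

\begin{proof}
Suppose that $f(Z_j)$ is thin, and let $F$ be given by Lemma \ref{limit}.

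\emph{Case} (c). Fix $z$. By \eqref{bloch} and a diagonal argument, $\|F_z(z,w)\|$ is bounded for $w\in\HH$. By Lemma \ref{fatou}, $F(z,\cdot)$ has a finite nontangential limit at almost every $x\in\R$. If this limit were in $\Omega$, the images of the segments $[x+iy,x+2iy]$ would shrink to it, contrary to Lemma \ref{lift}. So it lies in $\pa\Omega$, and the form of the metric gives $F_z\to0$ nontangentially. By Privalov's theorem $F_z\equiv0$, a contradiction.

\emph{Case} (b). Take points of $N$ with $|\im\omega|\to\infty$. By Lemma \ref{limit}, a diagonal sequence gives case (c).

\emph{Case} (a). We first reduce $Y$ to a single term. Off the critical set of $F$, the field $Y$ is a limit of constant multiples of $f_j^*(\pa/\pa w')$. Let $k$ be its lowest exponent, so that $e^{kl}Y(z,\omega-l)\to e^{k\omega}Y_k$ as $l\to\infty$. Replace $Z_j$ by the points with coordinates $(z_0,\omega_0+i\pi/2-l)$ in the $j(l)$-th scaling, where $j(l)$ grows fast enough. This sequence is thick, and its image is thin and tends to $b$. For the new limit, the field $F^*(\pa/\pa w')$ is a nonzero multiple of $e^{k\omega}Y_k$. So we may assume that $Y=e^{k\omega}Y_k$ for $z$ near $z_0$.

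Put $\rho=\theta-\im\omega$. Where $F$ extends, $r_\infty\circ F$ is a nonnegative multiple of $\rho$ near the lower boundary, and a nonpositive multiple of $\rho+\pi$ near the upper one. Since $Y(r_\infty\circ F)=i/2$, the function $\im Y\rho$ has opposite signs on the two boundaries. Hence $k\ne0$.

Let $Z=(z_0,\omega_0+i\pi/2+x)$, $x\in\R$. The flow of $Y$ starting at $Z$ stays in $N$ for complex times $|t|<ce^{-kx}$, and $F$ turns it into vertical translation. Therefore $v=\im F_2-P_*(F_1)$ satisfies
\[
v(Z)\ge|r_\infty(F(Z))|\ge ce^{-kx}.
\]
One side of $N$ is pseudoconcave, and $N$ is invariant under real translations. By the maximum principle on analytic discs, $v(z_0,\cdot)$ is thus positive and superharmonic on a strip of some width $\pi_1>\pi$. Seen from a fixed point of this strip, the unit horizontal segment at $Z$ has harmonic measure at least $ce^{-\pi|x|/\pi_1}$. Since $|k|\ge1$, we get $v=\infty$ at the fixed point, a contradiction.
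\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Suppose that $Z_j\to p$ and $f(Z_j)\to b\notin T'$. By Proposition \ref{thick}, $\eta(Z_j)\to0$. So, after scaling, $Z_j$ tends to a point $a\in\pa N$. If $a$ is pseudoconcave, then $f_j$ converges near $a$ to a mapping which sends $N$ into $M'$ and $a$ to $b$. This mapping is constant, which contradicts Proposition \ref{thick}.

Let $a$ be pseudoconvex. The functions \eqref{V} equal $-1$ on a fixed ball in $D'$, so the Hopf lemma gives $\delta'\circ f\le C\eta$ near $a$. By properness we also have $\delta'\circ f\le s_j\to0$ there. Follow the normal from $Z_j$ up to a small fixed value of $\eta$. By Lemma \ref{disc}, applied near $b$, the image moves by at most
\[
C\sum_{n\ge0}\min(s_j,2^{-n})^\kappa\to0 .
\]
The endpoints form a thick sequence whose image tends to $b$, again a contradiction.
\end{proof}

\section{$f$ extends if $cl_f(p)$ lies in a disc}

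We now prove Proposition \ref{p3}. Choose coordinates on $U'\supset cl_f(p)$ by Lemma \ref{normal}. Shrink $U$ so that $f=(\varphi,\psi)$ maps $D\cap U$ into $U'$, with $|\varphi|\le\varrho<1$. Put $\chi=\omega'\circ f$. The first lemma will prevent $\varphi$ from spiralling as $w\to0$.

\begin{lemma}\label{spiral}
Let $\Phi$ be holomorphic near $\{0<\im s<\pi\}\cup\{0,i\pi\}$, with $|\Phi|\le\varrho$ on the strip. Suppose that, for small $s$, the function $\gamma'(\Phi)|\Phi_s|^2$ depends only on $\im s$ and takes the same value at $s$ and $s+i\pi$. Then $\Phi$ is constant.
\end{lemma}

\begin{proof}
Suppose not. Then $\gamma'(\Phi)|\Phi_s|^2=\lambda(\im s)$, where $\lambda\not\equiv0$ is real analytic on $\R$ with period $\pi$. A local inverse $s(z')$ of $\Phi$ satisfies
\begin{equation}\label{killing}
\gamma'=\lambda(\im s)\,|s_{z'}|^2 .
\end{equation}
The curvature $k=\gamma'^{-1}(\log|\gamma'|)_{z'\bar z'}$ equals $(\log|\lambda|)''/(4\lambda)$ evaluated at $\im s$. If $k$ is not constant, put $R=k_{z'}/k_{\bar z'}=-s_{z'}/\ov{s_{z'}}$. If $k$ is constant, then $\lambda$ has no zeros, and periodicity gives $k=0$ and $\lambda$ constant. In this case put $R=\gamma'$.

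In both cases $R$ is a quotient of real analytic functions on $\Delta$, and $R_{z'}/R=s_{z'z'}/s_{z'}$ near one point. So $R_{z'}/R$ is independent of $\bar z'$ everywhere, and $R$ is locally the product of a meromorphic and an antimeromorphic function. By the monodromy theorem, $s_{z'}$ extends meromorphically to $\Delta$. The identity \eqref{killing} persists under continuation of $s$. Near a pole the branches of $\im s$ are unbounded, so $\lambda(\im s)$ attains its maximal modulus arbitrarily close to the pole. This would make $\gamma'$ unbounded there. Hence $s$ is holomorphic on $\Delta$, and bounded for $|z'|\le\varrho$. But $s\circ\Phi$ is the identity on the strip, a contradiction.
\end{proof}

Let $Z_j$ be thick. By Proposition \ref{thick}, so is $f(Z_j)$. Scale the source at $Z_j$ and the target at $f(Z_j)$, both as in Section 2, and denote the resulting mappings by $F_j$. They form a normal family. Indeed, $\varphi$ is bounded, and the second target coordinate either has bounded imaginary part or is asymptotic to an affine function of $w'$ which omits a fixed disc. The limit $F$ maps $N$ into $N'$. This follows from Proposition \ref{thick} if $N'$ is of type (a) or (b), and from Harnack's inequality for type (c). As before, $F$ has discrete fibers.

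\begin{lemma}\label{heights}
{\rm (1)} Near a pseudoconvex point of $\pa N$ we have $\eta'\circ f\le C\eta$, uniformly in $j$.

{\rm (2)} For a thick sequence, $\eta(Z_j)\to\infty$ if and only if $\eta'(f(Z_j))\to\infty$.
\end{lemma}

\begin{proof}
(1) The functions $V_a$ equal $-1$ on the part of $D'\cap U'$ where $|z'|>\varrho$. Under any scaling of the target they are therefore at most $-c$ on compact subsets of the connected domain $N'$. By the Hopf lemma, $V_a\le-c\min(\eta',1)$ for $|z'|\le\varrho$ and small $w'$. Take for $a$ the boundary point nearest to $Z$.

(2) Suppose that $N$ is of type (c) and $N'$ is not. For almost every $x\in\R$, Fatou's theorem gives finite nontangential limits of $F(z,\cdot)$ at $x$ for a countable dense set of $z$. So $F(\cdot,w)$ converges to a holomorphic disc. By Lemma \ref{lift}, as in case (c) of Proposition \ref{thick}, this disc lies in $\pa N'$. It is thus constant, and Privalov's theorem gives $F_z\equiv0$, a contradiction.

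Suppose that $N'$ is of type (c) and $N$ is not. Then $\eta'\circ f_j\to\infty$ at every point of $N$, so $\pa N$ is pseudoconcave by (1). Hence $F$ extends across $\pa N$ with $\im F_2=0$ there. As $\pa N$ is Levi nondegenerate, $F_2$ is constant, a contradiction.
\end{proof}

\begin{lemma}\label{rigid}
If $N$ is of type {\rm (a)} or {\rm (b)}, then $F=(F_1(z),\ A_0\omega+h(z))$ with $A_0\in\R\setminus\{0\}$, and
\begin{equation}\label{model}
h_z+2iA_0\theta_z=2i\theta'_{z'}(F_1)\,\pa_zF_1,\qquad A_0\gamma=\gamma'(F_1)|\pa_zF_1|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{heights}, $N'$ is of type (a) or (b). Lemma \ref{Y} holds for $Y=F^*(\pa/\pa\omega')$ with the same proof, Fatou's theorem replacing Lemma \ref{fatou}. Let $e$ be the vertical distance from $F$ to $\pa N'$. The flow of $Y$ lifts vertical translation. So Lemma \ref{lift} and the Cauchy estimates give, for $z$ near $z_0$ and at distance at least $1$ from $\pa N$,
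\[
|Yz|\le C/e,\qquad |Y\omega|\le C(1+|\im\omega|)/e .
\]

In case (b), Lemma \ref{heights}(2) shows that $e\to\infty$ as $|\im\omega|\to\infty$ in $N$, uniformly in $\re\omega$. The function $e^{tA}Y$ in \eqref{exp} is thus bounded on a horizontal line and is $o(|\im t|)$ in one half-plane. By conjugation the latter holds in the other half-plane too. Such an exponential polynomial is constant. Hence $Y$ is independent of $\omega$, and $Yz=0$.

In case (a), $e\ge c$ along the middle of the strip by Proposition \ref{thick}. So $Y$ is bounded there, and $Y=Y_0$ is independent of $\omega$. Choose $(z_0,\omega_0)$ so that $F$ is locally biholomorphic at this point and at $(z_0,\omega_0+i\pi)$. Translation of $\omega$ by a small real number, or by $i\pi$, preserves $Y$. Conjugating it by $F$ gives a local equivalence of $\pa N'$ which commutes with vertical translations. Such an equivalence induces a map in $z'$ which preserves $\gamma'|dz'|^2$. Thus $\Phi(s)=F_1(z_0,\omega_0+s)$ satisfies the hypotheses of Lemma \ref{spiral}, and is constant. This holds for a dense set of $z_0$, so $F_1=F_1(z)$. As $YF_1=0$, we get $Yz=0$.

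In both cases $Y$ is a function of $z$ times $\pa_\omega$. Tangency to $\Sigma$ makes this function real, hence constant. This gives the form of $F$. Differentiating the boundary relation $\theta'(F_1)=A_0\theta+\im h+{\rm const}$ gives \eqref{model}.
\end{proof}

For $m\ge2$ we must also control the points with $\eta\to\infty$. Let
\[
\mathcal Z=\{|w|<\ep,\ \im w>C|w|^m\},
\]
with $C$ so large that $\eta\ge c$ on $\Delta\times\mathcal Z$. Put
\[
G=\chi_z+2i\theta_z\chi_\omega-2i\theta'_{z'}(\varphi)\varphi_z,\qquad g(w)=\max_{|z|\le1/2}|G(z,w)| .
\]
The following statements are uniform for $|z|\le3/4$. Let $w\to0$ in $\ov{\mathcal Z}$ with $\eta$ bounded, for instance along $\pa\mathcal Z$. By Lemma \ref{rigid}, $g\to0$ and
\begin{equation}\label{zone}
|\chi_z|+|\chi_\omega|\le C,\qquad \im\chi_\omega\to0,\qquad\re(\chi_\omega^2)\ge c,\qquad\varphi_\omega\to0 .
\end{equation}
In fact \eqref{zone} holds as $w\to0$ throughout $\mathcal Z$. For $\varphi_\omega$ this is the Cauchy estimate $\varphi_\omega=O(1/\eta)$. The functions $\chi_z,\chi_\omega$ grow at most like a power of $1/|w|$ by Lemma \ref{hopf}, so they are bounded by the Phragm\'en--Lindel\"of principle. The other two statements then concern bounded harmonic functions, and follow from their boundary values.

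There is $s_0>0$ such that, for small $w\in\mathcal Z$,
\begin{equation}\label{small}
g(w)\le s_0\quad\Longrightarrow\quad|\varphi_z|\ge c\ \text{ and }\ |\gamma'(\varphi)|\ge c\ \text{ for }|z|\le1/2 .
\end{equation}
This follows from Montel's theorem, since the $\bar z$-derivative of the identity $G=0$ is $\chi_\omega\gamma=\gamma'(\varphi)|\varphi_z|^2$. The function $G/\varphi_z+2i\theta'_{z'}(\varphi)$ is holomorphic in $w$, and so
\[
\pa_w\pa_{\bar w}|G/\varphi_z|^2\ge\big(4|\gamma'(\varphi)|^2-C|G/\varphi_z|\big)|\varphi_w|^2 .
\]
After decreasing $s_0$, the function $|G/\varphi_z|^2$ is subharmonic in $w$ where $g<s_0$.

\begin{lemma}\label{attached}
Write $w=x_j+t_j\zeta$, where $x_j\in\R$ and $t_j>0$ tend to $0$ and $t_j/|x_j+it_j|^m\to\infty$. Suppose that each point of $\R\setminus\{0\}$ has a neighborhood in the $\zeta$-plane in which $g<s_0$ on $\mathcal Z$ for large $j$. Then $g(x_j+t_j\zeta)\to0$ locally uniformly on $\HH$.
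\end{lemma}

\begin{proof}
By \eqref{zone}, the functions $(\varphi,\chi_z,\chi_\omega)(z,x_j+t_j\zeta)$ converge to $(\phi,\sigma,A_0)$. Here $\phi,\sigma$ are bounded and holomorphic, and $A_0$ is a nonzero real constant.

The functions $\phi(\cdot,\zeta)$, $\zeta\in\HH$, and all their limits are nonconstant. Indeed, otherwise $\varphi(\cdot,w)$ tends to a constant along a sequence with $\eta\to\infty$. There $\eta'\to\infty$ by Lemma \ref{heights}. So $D'$ contains a bidisc with radii $c$ and $c\delta'$ around $f(0,w)$, while $\psi_z=\psi^{m'}\chi_z=o(\delta')$. This contradicts Lemma \ref{lift} for a path with constant $w$.

Since $g\to0$ on $\pa\mathcal Z$, subharmonicity shows that the limit of $|G/\varphi_z|^2$ is $O(\im\zeta)$ near each point of $\R\setminus\{0\}$. Complexify $\theta'$. By \eqref{small} and the implicit function theorem, near such a point the equation
\[
2i\theta'_{z'}(\phi,\xi)=(\sigma+2iA_0\theta_z)/\phi_z
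\]
has a unique solution $\xi$ close to $\bar\phi$. It is holomorphic in $\zeta$, and $\xi-\bar\phi\to0$ on the real axis. Schwarz reflection of $\phi+\xi$ and $i(\phi-\xi)$ continues $\phi$ and $\xi$, and hence $\sigma$, across $\R\setminus\{0\}$. By Hartogs' theorem the continuations of $\phi,\sigma$ are holomorphic in $(z,\zeta)$ for $|z|<1/2$.

For real $t\ne0$ the limit of $G$ vanishes. Thus $\theta'(\phi)=A_0\theta+\im h$ with $h_z=\sigma$, and
\begin{equation}\label{iso}
\gamma'(\phi)|\phi_z|^2=A_0\gamma .
\end{equation}
Differentiate the first of these identities in $t$. With $\beta=\phi_t/\phi_z$ and $\nu=(h_t-\beta\sigma)/A_0$ we obtain $2\re(\beta\theta_z)=\im\nu$. This says that the real part of $\beta\pa_z+\nu\pa_\omega$ is tangent to $\Sigma$.

Let $\mathfrak k$ be the finite dimensional real space of pairs $(\beta,\nu_z)$ arising from holomorphic solutions of this equation on $|z|<1/2$. If a pair lies in $\mathfrak k\cap i\mathfrak k$, then $2\beta\theta_z+i\nu$ is constant, so $\beta\gamma=0$ and the pair is zero. The pair
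\[
W(\zeta)=\Big(\frac{\phi_\zeta}{\phi_z},\ \frac1{A_0}\Big(\sigma_\zeta-\Big(\frac{\sigma\phi_\zeta}{\phi_z}\Big)_z\Big)\Big)
\]
lies in $\mathfrak k$ for real $\zeta\ne0$. By the identity theorem it lies in $\mathfrak k\oplus i\mathfrak k$ on $\HH$. Its coordinates in a basis can be computed from its values at finitely many generic points $z$. By the nonconstancy proved above and the Cauchy estimates, they are holomorphic on $\HH$ and satisfy $|W|\le C/\im\zeta$.

By reflection, $W$ extends to $\C\setminus\{0\}$ with $|\zeta W|\le C/|\sin\arg\zeta|$. The logarithm of this bound is integrable, so $\zeta W$ is bounded by the sub-mean value inequality. It is therefore a constant element of $\mathfrak k$. Let $\beta_0$ be its first component, so that $\zeta\phi_\zeta=\beta_0\phi_z$.

Suppose that $\beta_0(z_0)\neq0$, and let $z(s)$ be the integral curve of $\beta_0$ through $z_0$. The real flow of $\beta_0$ preserves $\gamma|dz|^2$. The nonconstant function $\Phi(s)=\phi(z_0,e^s)$ satisfies
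\[
\Phi(s)=\phi(z(s),1),\qquad\Phi(s+i\pi)=\phi(z(s),-1)
\]
for small $s$. In view of \eqref{iso} this contradicts Lemma \ref{spiral}. So $\beta_0=0$, which forces $W=0$. Thus $\phi$ and $\sigma$ do not depend on $\zeta$, and the limit of $G$ vanishes identically.
\end{proof}

\begin{lemma}\label{defect}
If $m\ge2$, then $g(w)\to0$ as $w\to0$ in $\mathcal Z$.
\end{lemma}

\begin{proof}
Call $w\in\mathcal Z$ bad if $g(w)\ge s_0$. Suppose that there are bad points $w_j\to0$ with $\im w_j/|w_j|\to0$. Choose $R_j\to\infty$ with $R_j\im w_j/|w_j|\to0$. If there is a bad point within distance $R_j\im w_j$ of $w_j$ and of at most half its height, replace $w_j$ by that point, and repeat. The total displacement is $o(|w_j|)$, so the process stops at a point of $\mathcal Z$. The final points satisfy $\im w_j/|w_j|^m\to\infty$, because $g\to0$ where $\eta$ is bounded. Lemma \ref{attached}, with $x_j+it_j=w_j$, now gives $g(w_j)\to0$, a contradiction.

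Hence, for some $c>0$, there are no small bad points with $\im w<c|w|$. Lemma \ref{attached} with $x_j=0$ excludes the remaining small bad points. Its hypothesis then holds for every sequence, and the assertion follows.
\end{proof}

We return to arbitrary $m\ge1$, and recall the field $L$ from \eqref{L}.

\begin{lemma}\label{slope}
As $Z\to p$ in $D$ we have $|L\varphi|\ge c$, $|\gamma'(\varphi)|\ge c$, and
\[
\frac{L\chi}{L\varphi}-q'(\varphi,\bar\varphi,\psi)\to0 .
\]
\end{lemma}

\begin{proof}
Let $Z_j\to p$. If $\eta(Z_j)\to\infty$, use \eqref{zone}, \eqref{small} and Lemma \ref{defect}. Otherwise, after a scaling of type (a) or (b), $Z_j$ tends to a point $a\in\ov N$. Form $F_j\to F$ using a base point in $N$. If $a\in N$, or if $a$ is pseudoconcave, then $F_j\to F$ near $a$, and \eqref{model} gives the assertion.

Let $a$ be pseudoconvex. Apply Lemma \ref{disc} to $F_j$ on discs of radius $c\eta$ near $a$. Their images have bounded diameter by the Schwarz lemma, and by Lemma \ref{heights}(1) they lie within $C\eta$ of hypersurfaces which are $C^\infty$ close to $\pa N'$. We get $|dF_j|\le C\eta^{\kappa-1}$. So $F_j\to F$ uniformly up to the boundary near $a$. By \eqref{model}, $F$ is locally biholomorphic at $a$, and $F(a)$ is therefore strongly pseudoconvex. The Hopf lemma now gives $c\eta\le\eta'\circ f\le C\eta$ near $a$.

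Scale once more, at $Z_j$ and $F_j(Z_j)$, as is usual at strongly pseudoconvex points. The limit is a self-mapping $\Psi$ of $\{\rho_0=\im w-|z|^2>0\}$ with $c\rho_0\le\rho_0\circ\Psi\le C\rho_0$. By Fatou's theorem and Theorem B it extends across some boundary point. By the Poincar\'e--Alexander theorem it is an automorphism. The upper bound shows that it fixes infinity, so $\Psi_1$ is a nonconstant affine function of $z$ alone.

In the scaled coordinates the direction of $L(Z_j)$ tends to $\pa_z$, and so its image has bounded slope. Undoing the scaling, we find that $|L\varphi|\ge c$, and that $L\chi/L\varphi$ differs by $O(\eta^{1/2})$ from the slope of the complex tangent at the nearest boundary point. That slope differs from $q'(\varphi,\bar\varphi,\psi)$ by $O(\eta)$. The bound for $\gamma'(\varphi)$ follows from \eqref{model}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
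We have $\pa q'/\pa\bar z'=2i\gamma'+O(w')$. By Lemma \ref{slope} and the implicit function theorem, the equation
\[
q'(\varphi,\xi,\psi)=L\chi/L\varphi
\]
has a unique solution $\xi$ close to $\bar\varphi$ at all points of $D$ near $p$. It is bounded, and holomorphic in $w$ for fixed $z$. By Proposition \ref{p1}, $f$ is holomorphic near $M\setminus T$ and maps this set into $M'\setminus T'$. So $\xi$ is continuous up to $M\setminus T$ and equals $\bar\varphi$ there.

Fix $z$, and let $w\mapsto w^*$ be the reflection in the corresponding slice of $M$. The function $\ov{\xi(z,w^*)}$ continues $\varphi(z,\cdot)$ to a punctured disc $0<|w|<\ep$. The radius and the bound do not depend on $z$, so the singularity at $w=0$ is removable. Writing $M'$ as $\bar w'=Q(z',\bar z',w')$, we continue $\psi$ in the same way by means of $Q(\varphi,\xi,\psi)$. By Hartogs' theorem, $f$ is holomorphic in a neighborhood of $p$.
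\end{proof}

\section{Proof of Theorem \ref{worm}}

Put $x=\log|z|^2$ and $\mathcal W=\{z\ne0,\ \re(we^{-ix})>0\}$. On $\mathcal W$ there is a holomorphic branch of $\log w$ for which $t=\im\log w-x$ lies in $(-\pi/2,\pi/2)$. Define
\[
f(z,w)=(z\,w^{-i},\ w^3).
\]
This mapping sends $(x,t)$ to $(3x+2t,t)$. It is therefore an automorphism of $\mathcal W$, with inverse $(z\,w^{i/3},w^{1/3})$. Let
\[
D'=\{|w-e^{ix}|^2<1-h(x)\}\subset\mathcal W
\]
be a smoothly bounded pseudoconvex worm domain \cite{DF}, with $h\ge0$ vanishing exactly on $[-4,4]$. Put $D=f^{-1}(D')$. This domain is bounded and pseudoconvex. Since $\pi+3/4<4$, its part over $|x|<1/4$ is given by $|w|^3<2\cos t$, that is, by $|w|^4<2\re(we^{-ix})$. Set
\[
M=\{|w|^4=2\re(we^{-ix}),\ |x|<\tfrac14\},\qquad M'=\{|w|^2=2\re(we^{-ix}),\ |x|<4\}.
\]
Both pieces are connected, smooth and real analytic, and they are strongly pseudoconvex off $\{w=0\}$. By properness and the bound $|3x+2t|<4$ we have $cl_f(M)\subset M'$. As $(z,w)\to(1,0)$, the number $t$ can take any value in $(-\pi/2,\pi/2)$, and the argument of $w^{-i}$ is $-\log|w|$. Hence
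\[
cl_f(1,0)=\{(z,0):\ |\log|z|^2|\le\pi\},
\]
a noncontractible annulus in $T'$. \qed

\medskip
\noindent{\it Remarks.} In each of the following examples the complex curves in $M'$ are discs and $cl_f(M)\subset M'$, but $f$ does not extend holomorphically.

(1) \emph{Levi flat pieces.} Let $h:\Delta\to\Delta$ be a holomorphic function which extends nowhere. Take $D=4\Delta\times\Delta$, $f=(z+h(w),w)$, $D'=f(D)$, $M=\Delta\times\pa\Delta$ and $M'=3\Delta\times\pa\Delta$.

(2) \emph{Non-proper mappings.} Define $\theta(z)\ge0$ by $\theta e^{2\theta}=|z|^2$. In the unit bidisc, $f=(ze^{-i/w},w)$ maps $\{\im w>|w|^2\theta(z)\}$ into $\{\im w>|zw|^2\}$.

(3) \emph{Dimension three.} The mapping $f=(z_1,\ z_2+z_1^3/w,\ w)$ takes
\[
\{\im w>|z_1|^2+|z_2w+z_1^3|^2\}\quad\text{onto}\quad\{\im w>|z_1|^2+|z_2w|^2\}
\]
biholomorphically. It extends to a homeomorphism of the closures, because $|z_1|^2\le|w|$. Both boundaries are strongly pseudoconvex off $\{w=0\}$. Intersecting the source with a ball around the origin gives an example with bounded domains.

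\end{document}
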